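\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\td}{trdeg}
\numberwithin{equation}{section}

\begin{document}

\title[Networks under GTR$+\Gamma+$I]{Identifiability of phylogenetic networks under the GTR$+\Gamma+$I model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most identifiability results for phylogenetic networks from site patterns concern networks of level one or two whose sites all evolve at the same rate. In this paper we treat the general time-reversible model with continuous gamma rates and invariable sites, on binary networks of any level. We prove that, for generic parameters, the site pattern distribution determines the displayed trees together with their branch lengths and probabilities, which is all that it could determine. The number of reticulations may be exponential in the number of taxa. As a consequence, strongly tree-child semi-directed networks on at least four taxa are weakly generically identifiable, including the orientation of their triangles. The main tool is the Ax--Schanuel theorem.
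\end{abstract}

\maketitle

\section{Introduction}

Phylogenetic networks describe histories that involve hybridization or lateral gene transfer. In the displayed tree model, each site of an alignment chooses one of the trees contained in the network and evolves along it. Inference under this model can only be consistent for those features of the network that are determined by the distribution of site patterns.

In applications, the usual substitution process is the general time-reversible (GTR) model, with gamma distributed rates across sites ($+\Gamma$) and often a class of invariable sites ($+$I). Likelihood software for networks uses it with a discretized gamma law (see \cite{NetRAX}). For trees, the identifiability of GTR$+\Gamma$ was proved by Allman, An\'e and Rhodes \cite{AAR}, and invariable sites were added by Chai and Housworth \cite{CH}.

For networks, the theory has been developed mainly for algebraic models without rate variation. Level-1 networks are identifiable, up to triangles, under the Jukes--Cantor and Kimura models \cite{GL,GIJ,BHIM}. Triangle-free strongly tree-child networks of level 2 are identifiable under the Jukes--Cantor model \cite{EFG}. Recently, Casanellas, Fern\'andez-S\'anchez, Gross, Hollering and Sullivant \cite{CFGHS} proved weak generic identifiability of level-1 networks with cycles of length at least six under every equivariant model, and handled shorter cycles, up to the orientation of triangles, for the standard four-state equivariant models. The closest result we know that allows GTR with rate variation is \cite{ABR}, which concerns ultrametric level-1 networks under the coalescent. To our knowledge, the identifiability of the displayed tree model under GTR$+\Gamma$ was open even for one reticulation.

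There is an unavoidable obstruction, studied by Pardi and Scornavacca \cite{PS}: different networks may display the same trees with the same branch lengths. The goal of this paper is to prove that, generically, there is no other. Our main result (Theorem \ref{main}) reads as follows for networks.

\begin{mainthm}
Consider the GTR$+\Gamma+$I model, or the GTR$+\Gamma$ model, with $\kappa\geq4$ states. Let $N$ be a binary network with $n\geq4$ taxa and $h$ reticulations, where
\[4n+6h-2<(\kappa-1)^{n-1},\]
and let $N'$ be any binary network on the same taxa. Outside a null set of parameters for each network, $N$ and $N'$ produce the same site pattern distribution if and only if they have the same rate matrix and rate distribution and display the same metric trees with the same probabilities. If the dimension of the model of $N'$ is at most that of $N$, no parameters of $N'$ need to be excluded.
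\end{mainthm}

There is no hypothesis on the level or on the lengths of the cycles. Some exponential bound on $h$ is necessary (see 5.3). The inequality holds for every strongly tree-child network, and for these we recover the semi-directed network itself and its inheritance probabilities (Corollary \ref{stc}). We also obtain the identifiability of mixtures of exponentially many arbitrary trees (see 5.4).

The scope of the statement should be kept in mind. The gamma law must be continuous, as the theorem fails for a fixed number of rate classes. Genericity excludes special rate matrices, such as those of the group-based models, and also a molecular clock. Finally, we do not rule out that a model of larger dimension imitates $N$ at exceptional parameters with different trees (Question \ref{question}).

Let us describe the method. The parameterization is not algebraic, so we do not look for polynomial invariants. In the eigenbasis of the rate matrix, each coordinate of the distribution is a sum of real powers of affine functions of the edge lengths. We use Ax's theorem \cite{Ax} to show that, if two generic families of parameters give the same distributions, then most of these sums agree term by term. The number of exceptions is linear in the number of parameters, however long the sums are. The coordinates that agree term by term are enough to recover the trees.

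The paper is organized as follows. Section 2 sets up a class of models that contains both networks and mixtures, and gives the expansion in the eigenbasis. Section 3 contains the technical result, Proposition \ref{key}. In section 4 we deduce the main theorem and apply it to strongly tree-child networks. Section 5 is devoted to examples.

\section{Preliminaries}

We fix $n\geq 4$ and $\kappa\geq4$, and write $X=\{1,\dots,n\}$, $q=\kappa-1$ and $[q]=\{1,\dots,q\}$. An \emph{$X$-tree} is a tree with leaf set $X$ whose interior vertices have degree two or three. A \emph{branch} of a forest is a maximal path whose inner vertices have degree two. An $X$-tree has $n$ pendant branches and $n-3\geq1$ internal ones. If $t$ is a function on edges and $S$ is a set of edges, we put $t(S)=\sum_{e\in S}t_e$. Positive edge lengths turn an $X$-tree into a \emph{metric tree}, which we consider up to isometries fixing $X$. A metric tree is determined by the distances between its leaves \cite{Bun}.

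\subsection{Rate matrices}
Let $Q$ be a reversible $\kappa\times\kappa$ rate matrix with positive off-diagonal entries and stationary distribution $\pi$. It has eigenvectors $f_0=\mathbf 1,f_1,\dots,f_q$ that are orthonormal with respect to $\pi$, with
\[Qf_i=-\mu_if_i,\qquad 0=\mu_0<\mu_1\leq\dots\leq\mu_q.\]
We fix the time scale by $\mu_1=1$. For a word $x=(x_1,\dots,x_l)$ put
\[c_x=\sum_{s=1}^{\kappa}\pi_sf_{x_1}(s)\cdots f_{x_l}(s).\]

\begin{defn}
The matrix $Q$ is \emph{regular} if its eigenvalues are simple and
\begin{itemize}
\item[(a)] $f_i(1)\neq0$ for $i\in[q]$, and $c_x\neq0$ for $x\in[q]^n$;
\item[(b)] for each $k\in[q]$, all entries and all $2\times2$ minors of $(c_{ijk})_{i,j\in[q]}$ are non-zero.
\end{itemize}
In this case we fix signs by $f_i(1)>0$. The set of regular matrices is denoted by $\cQ$.
\end{defn}

The matrix $O=(\sqrt{\pi_s}f_i(s))_{s,i}$ is orthogonal and its column $0$ is positive. The data $(O,\mu_2,\dots,\mu_q)$ identify $\cQ$ with an open semialgebraic subset of $\mathrm O(\kappa)\times\RR^{q-1}$.

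\begin{lem}
Almost every $Q$ is regular.
\end{lem}

\begin{proof}
Almost every $Q$ has simple eigenvalues. The orthogonal matrices with positive column $0$ form two connected analytic manifolds, exchanged by $f_1\mapsto-f_1$, and this change preserves (a) and (b). So it is enough to satisfy each inequality at one such matrix.

For (a), let $O_{10}\to0$ while the other entries of row $1$ and of column $0$ stay away from zero. Then $c_x=\sum_sO_{s0}^{2-n}\prod_aO_{sx_a}$ is unbounded. For (b), let $S=(S_{ij})_{0\leq i,j\leq q}$ be a generic symmetric matrix with $Se_0=e_k$. The vector $e_0$ is cyclic for $S$, as a tridiagonal example shows. Hence $S=O^t\mathrm{diag}(d_s)O$, where $O$ is orthogonal with positive column $0$. From $Se_0=e_k$ we get $d_s=f_k(s)$, so that $c_{ijk}=S_{ij}$. Thus $(c_{ijk})_{i,j\in[q]}$ is a generic symmetric matrix.
\end{proof}

\subsection{Models}

\begin{defn}
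A \emph{model} $\M$ consists of
\begin{itemize}
\item a finite graph $G$ whose vertex set contains $X$ (parallel edges are allowed);
\item a non-empty set $\T$ of subgraphs of $G$ that are $X$-trees;
\item a non-empty open semialgebraic set $\Delta\subset\RR_{>0}^m$, and polynomials $\delta$ and $w_T$ ($T\in\T$) such that $0\leq\delta<1$, $w_T>0$ and $\sum_Tw_T=1$ on $\Delta$.
\end{itemize}
Its parameter space is $\Theta=\cQ\times\RR_{>0}\times\RR_{>0}^{E(G)}\times\Delta$.
\end{defn}

Given $\theta=(Q,\alpha,t,\gamma)\in\Theta$, a site chooses the tree $T$ with probability $w_T(\gamma)$. Independently, it chooses a rate $\varrho$, which is $0$ with probability $\delta(\gamma)$ and otherwise follows the gamma law of shape $\alpha$ and mean $1$. It then evolves on $T$ by the stationary Markov process with transition matrices $\exp(\varrho t_eQ)$. We write $\Phi(\theta)$ for the distribution of the states at $X$. The objects attached to a second model $\M'$ carry a prime.

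\begin{defn}
Parameters $\theta\in\Theta$ and $\theta'\in\Theta'$ are \emph{equivalent}, $\theta\sim\theta'$, if they have the same $Q$, $\alpha$ and $\delta$ and define the same probability distribution on metric trees.
\end{defn}

Clearly, $\theta\sim\theta'$ implies $\Phi(\theta)=\Phi'(\theta')$. Let $\Psi(\theta)$ be the list formed by $Q,\alpha,\delta$ and the moments of order at most $2|\T|$ of the vector of distances between leaves. The fibres of $\Psi$ are the equivalence classes in $\Theta$, and we define $\dim\M=\dim\Psi(\Theta)$. Since $\Psi$ is the product of the identity of $\cQ$ and a polynomial map, every non-empty open subset of $\Theta$ has an image of this dimension.

\begin{defn}
Let $r$ be the dimension of the span of the linear forms $t(b)$, where $b$ runs over the branches of all trees in $\T$. The model is \emph{moderate} if
\begin{equation}\label{moderate}
4(r+m+1)<q^n-q^{n-1}\qquad\text{and}\qquad 4(m+1)<q^{n-1}.
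\end{equation}
\end{defn}

\begin{example}\label{network}
A \emph{network} $N$ on $X$ is a directed acyclic graph with one root, of out-degree two, and with leaves of in-degree one labelled by $X$. Every other vertex has in-degree one and out-degree two, or in-degree two and out-degree one. The latter are the \emph{reticulations}. If there are $h$ of them, $N$ has $2n-2+3h$ edges.

Keep one incoming edge at each reticulation, independently, with inheritance probabilities $\gamma_j$ and $1-\gamma_j$. The smallest subtree of the result that contains $X$ is a \emph{displayed tree}. Let $\T$ be the set of displayed trees and $w_T$ their probabilities, and put $\Delta=(0,1)^{h+1}$ and $\delta=\gamma_{h+1}$. This is the GTR$+\Gamma+$I model $\M_N$.

A branch contains both edges at the root or neither, and it contains as many edges entering a reticulation as leaving it. These are $h+1$ independent linear conditions, so $r\leq2n-3+2h$ and
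\begin{equation}\label{dimN}
\dim\M_N\leq\dim\cQ+2n+3h-1.
\end{equation}
Moreover, $\M_N$ is moderate if $4n+6h-2<q^{n-1}$. For GTR$+\Gamma$ one takes $\delta=0$ and $m=h$. This lowers the bound \eqref{dimN} by one and changes nothing else below.
\end{example}

\subsection{The distribution in the eigenbasis}
The two lemmas of this subsection adapt computations made for trees in \cite{AAR} (see also \cite{CHT}). We put $\tau_e=t_e/\alpha$.

\begin{lem}\label{eigen}
The distribution $\Phi(\theta)$ determines $\pi$ and $f_1,\dots,f_q$.
\end{lem}

\begin{proof}
The marginal at a leaf is $\pi$. The joint distribution at two leaves is $\mathrm{diag}(\pi)J$, where
\[Jf_i=\Big(\delta+(1-\delta)\sum_Tw_T\big(1+\mu_i\tau(p_T)\big)^{-\alpha}\Big)f_i\]
and $p_T$ is the path joining them in $T$. This eigenvalue is strictly decreasing in $\mu_i$.
\end{proof}

The same argument shows that a non-regular matrix never gives the same distribution as a regular one.

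\begin{defn}
A \emph{labelling} is a map $\sigma:E(G)\to\{0,\dots,q\}$ whose support $\{e\mid\sigma(e)\neq0\}$ is contained in some $T\in\T$, has $X$ as its set of leaves, and carries a constant label on each of its branches. Its \emph{pattern} is the word in $[q]^n$ formed by the labels at the leaves. We write $\Sigma_x$ for the set of labellings with pattern $x$.
\end{defn}

Let $c(\sigma)$ be the product of the numbers $c_{ijk}$ over the trivalent vertices of the support of $\sigma$, where $i,j,k$ are the labels meeting at the vertex. Define
\[A_\sigma=(1-\delta)\,c(\sigma)\sum_{T\supset\,\mathrm{supp}\,\sigma}w_T,\qquad u_\sigma=1+\sum_e\mu_{\sigma(e)}\tau_e.\]
Notice that $A_\sigma$ never vanishes.

\begin{lem}\label{expansion}
Let $x\in[q]^n$. The expectation of $\prod_{a\in X}f_{x_a}(s_a)$ under $\Phi(\theta)$ equals
\[\delta c_x+\sum_{\sigma\in\Sigma_x}A_\sigma u_\sigma^{-\alpha}.\]
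\end{lem}

\begin{proof}
Invariable sites contribute $\delta c_x$. Given $T$ and $\varrho$, the law of the states at all vertices is
\[\prod_v\pi_{s_v}\prod_{e=vv'}\sum_{i=0}^q\exp(-\varrho\mu_it_e)f_i(s_v)f_i(s_{v'}).\]
Multiply by $\prod_af_{x_a}(s_a)$, expand, and sum over the states. By orthonormality, the choices of indices that survive are the $\sigma\in\Sigma_x$ supported in $T$, and each contributes $c(\sigma)\exp(-\varrho\sum_e\mu_{\sigma(e)}t_e)$. Finally, the mean of $\exp(-\varrho z)$ under the gamma law is $(1+z/\alpha)^{-\alpha}$.
\end{proof}

\section{Families of parameters with the same distribution}

The aim of this section is the following Proposition, which is a local form of the main theorem.

\begin{prop}\label{key}
Let $\M$ be a moderate model and let $\M'$ be any model. Let $W$ be a real analytic manifold, and let $\theta:W\to\Theta$ and $\theta':W\to\Theta'$ be analytic submersions with $\Phi\circ\theta=\Phi'\circ\theta'$. Then $\theta\sim\theta'$ at every point of $W$.
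\end{prop}

We will need four lemmas and the following form of the Ax--Schanuel theorem.

\begin{thm}[{\cite[Theorem 3]{Ax}}]\label{ax}
Let $z_1,\dots,z_k$ be real analytic functions on a box that are linearly independent over $\QQ$ modulo constants. Then
\[\td\big(\RR(z_1,\dots,z_k,\exp z_1,\dots,\exp z_k)/\RR\big)\geq k+\mathrm{rk}(dz_1,\dots,dz_k),\]
where $\mathrm{rk}$ is the generic rank.
\end{thm}

\begin{notation}
By Lemma \ref{eigen}, $\theta$ and $\theta'$ have the same matrix $O$ at each point. We restrict to the fibre of $O$ through a given point of $W$. Then all the numbers $c_x$ are constants. The functions $\alpha,\mu_2,\dots,\mu_q,\tau_e,\gamma_j$ are part of a local coordinate system on the fibre, and the primed functions are part of another. We replace $W$ by a small box in the second system.

Inside the field of fractions of the analytic functions on $W$, let $K_0$ be the subfield generated over $\RR$ by $\alpha$, the $\mu_i$, the $\gamma_j$ and the branch lengths $\tau(b)$ of the trees in $\T$. It contains all $A_\sigma$ and $u_\sigma$. Define $K_0'$ in the same way, let $K=K_0K_0'$, and put
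\[D=\td(K/K_0')\leq q+r+m.\]
Lemma \ref{expansion} gives, for every $x\in[q]^n$, the identity
\begin{equation}\label{Ex}
(\delta-\delta')c_x+\sum_{\sigma\in\Sigma_x}A_\sigma u_\sigma^{-\alpha}-\sum_{\rho\in\Sigma'_x}A_\rho u_\rho^{-\alpha'}=0.
\end{equation}
We refer to its summands as the \emph{invariable}, \emph{left} and \emph{right} terms. The invariable term is omitted if $\delta=\delta'$ identically, so that no term is zero.

As is customary for unit equations, we fix a partition of the terms of each identity into minimal non-empty sets with sum zero, called \emph{blocks}. A block is a \emph{match} if it consists of one left term and one right term, and it is \emph{exceptional} otherwise. Let $P\subset[q]^n$ be the set of patterns with no exceptional block. For $x\in P$, the matches define a bijection $\sigma\mapsto\sigma'$ from $\Sigma_x$ to $\Sigma'_x$ with
\begin{equation}\label{match}
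A_\sigma u_\sigma^{-\alpha}=A_{\sigma'}u_{\sigma'}^{-\alpha'}.
\end{equation}
\end{notation}

\begin{lem}\label{count}
We have $q^n-|P|\leq4D$ and $|P|\geq2$. Moreover, $\alpha$ is a function of $\alpha'$ alone.
\end{lem}

\begin{proof}
\emph{Step 1: transcendence degrees.} Let $\Lambda_0$ be the $\QQ$-span of $\RR$ and of the logarithms of the following positive elements of $K$: all $u_\sigma$, $u_\rho$, $|A_\sigma|$, $|A_\rho|$, and the generators of $K_0'$ listed above. Among these logarithms choose a basis $z_1,\dots,z_k$ of $\Lambda_0$ modulo $\RR$. Let $\Lambda$ be the $\QQ$-span of $\Lambda_0$ and of all $\alpha\log u_\sigma$ and $\alpha'\log u_\rho$. The latter functions generate a lattice in $\Lambda/\Lambda_0$. Choose $z_{k+1},\dots,z_{k+l}\in\Lambda$ representing a basis of it, and put $y_i=\exp z_{k+i}$.

Let $L$ be the algebraic closure of $K(z_1,\dots,z_k)$, taken inside an algebraic closure of our field of functions. It contains $\Lambda$ and $\exp\Lambda_0$. Put
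\[d_1=k-\td(L/K),\qquad d_2=l-\td(L(y)/L).\]
Then $\td(L(y)/\RR)=\td(K_0'/\RR)+D+(k-d_1)+(l-d_2)$. The differentials of the generators of $K_0'$ have rank $\td(K_0'/\RR)$, so Theorem \ref{ax} gives
\begin{equation}\label{defect}
d_1+d_2\leq D.
\end{equation}

\emph{Step 2: relations among logarithms.} Call $v\in K^k$ a \emph{relation} if $\sum_iv_iz_i\in K$. Relations form a $K$-vector space of dimension at most $d_1$.

The $u_\sigma$ are distinct irreducible polynomials with constant term $1$ in the independent variables $\mu_2,\dots,\mu_q,\tau_e$. Hence their logarithms are linearly independent over $\QQ$ modulo $\RR$. Let $U$ be the $\QQ$-vector space with basis $\{\alpha\log u_\sigma\}$. We claim that
\begin{equation}\label{kernel}
\dim(U\cap\Lambda_0)\leq d_1.
\end{equation}
Indeed, let $\alpha\ell_1,\dots,\alpha\ell_j$ be a basis of $U\cap\Lambda_0$. Let $M_1$ and $M_2$ be the rational matrices whose rows are the coordinates of the $\ell_i$ and of the $\alpha\ell_i$ in $z_1,\dots,z_k$. The rows of $\alpha M_1-M_2$ are relations. They are independent because $M_1$ has rank $j$ and $\alpha$ is transcendental. This proves \eqref{kernel}, and the same bound holds for the right terms.

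\emph{Step 3: subtori.} Each term of \eqref{Ex} is an element of $L^*$ times a monomial in $y$. Its exponent in $\ZZ^l\subset\Lambda/\Lambda_0$ is the class of $-\alpha\log u_\sigma$, of $-\alpha'\log u_\rho$, or of $0$, according to its type. A block $R$ thus gives a Laurent polynomial $g_R$ over $L$ that vanishes at $y$. Let $H(R)\subset\QQ^l$ be the span of the differences of the exponents of its terms.

If $R$ is exceptional and has $j$ left terms and $j'$ right terms, define its weight by
\[\omega(R)=\begin{cases}j+j'&\text{if $R$ has an invariable term,}\\ \max(j-1,0)+\max(j'-1,0)&\text{otherwise.}\end{cases}\]
Then $\omega(R)\geq1$ and $\dim H(R)\leq|R|-1\leq2\omega(R)$. List the exceptional blocks of all the identities as $R_1,\dots,R_\nu$, so that their weights satisfy $\omega_1\leq\dots\leq\omega_\nu$.

Let $V\subset(L^*)^l$ be the irreducible variety defined by all Laurent polynomials that vanish at $y$. Its codimension is $d_2$. We construct irreducible varieties
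\[(L^*)^l=V_0\supset V_1\supset\dots\supset V_\nu\supset V.\]
If $g_{R_i}$ vanishes on $V_{i-1}$, put $V_i=V_{i-1}$. Otherwise call $i$ a \emph{jump}, and let $V_i$ be a component of $V_{i-1}\cap\{g_{R_i}=0\}$ that contains $V$. There are at most $d_2$ jumps.

Let $H_i$ be the sum of the $H(R_j)$ over the jumps $j\leq i$, and let $S_i$ be the connected subtorus on which the characters in $H_i\cap\ZZ^l$ are trivial. By induction $V_i$ is $S_i$-invariant: at a jump, $S_i$ preserves $V_{i-1}\cap\{g_{R_i}=0\}$ and, being connected, each of its components. Hence the ideal of $V_i$ is graded by the cosets of $H_i$. If $i$ is not a jump, every homogeneous component of $g_{R_i}$ therefore vanishes on $V$, and so at $y$. By the minimality of $R_i$, all its exponents lie in one coset. We conclude that $H(R_j)\subset H_i$ for all $j\leq i$.

\emph{Step 4: counting.} From each of $R_1,\dots,R_i$ we extract elements of $U$. If the block has an invariable term, we take $\alpha\log u_\sigma$ for each of its left terms. Otherwise we take the differences between one of these elements and the remaining ones. Each labelling occurs in only one block, so the elements obtained are linearly independent. Their classes lie in $H_i$, so by \eqref{kernel} there are at most $\dim H_i+d_1$ of them. Adding the same count for right terms, we get
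\[\sum_{j\leq i}\omega_j\leq2\dim H_i+2d_1\leq4\sum_{\text{jumps }j\leq i}\omega_j+2d_1.\]
Put $\epsilon_j=-3$ if $j$ is a jump and $\epsilon_j=1$ otherwise. All partial sums of $\sum_j\epsilon_j\omega_j$ are at most $2d_1$, and the sequence $1/\omega_j\leq1$ is non-increasing. Summation by parts gives $\sum_j\epsilon_j\leq2d_1$. With \eqref{defect}, this yields
\[q^n-|P|\leq\nu\leq4d_2+2d_1\leq4D-2d_1.\]
By \eqref{moderate}, $4D<q^n-q^{n-1}+4(q-1)\leq q^n-2$. Hence $|P|\geq2d_1+2$.

In particular we can choose $d_1+1$ matches. Taking logarithms in \eqref{match}, they give relations that form the rows of a matrix $\alpha M_1-\alpha'M_2-M_3$, where the $M_i$ are rational and $M_1$ has rank $d_1+1$. All maximal minors of this matrix vanish. A minor that is non-zero for $M_1$ gives a polynomial equation between $\alpha$ and $\alpha'$ whose leading coefficient in $\alpha$ is a non-zero constant. So $\alpha$ takes finitely many values on each fibre of $\alpha'$, and these fibres are connected.
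\end{proof}

For $T\in\T$, let $\Omega_T$ be the set of labellings with support $T$ and pattern in $P$. Listing the labels of the branches, we identify it with $P\times[q]^{n-3}$. We use the same notation for trees in $\T'$.

\begin{lem}\label{ratio}
We have $\delta=\delta'$ and $\alpha=\alpha'$. For each $T\in\T$, the function $\eta_T=u_\sigma/u_{\sigma'}$ does not depend on $\sigma\in\Omega_T$. The same holds with the two models exchanged.
\end{lem}

\begin{proof}
If $\delta\neq\delta'$, every identity \eqref{Ex} has an invariable term, which lies in an exceptional block. This contradicts $P\neq\emptyset$.

Take $x\neq\tilde x$ in $P$ and $v\neq\tilde v$ in $[q]^{n-3}$, and put
\[\sigma_1=(x,v),\quad\sigma_2=(\tilde x,\tilde v),\quad\sigma_3=(x,\tilde v),\quad\sigma_4=(\tilde x,v).\]
Any two elements of $\Omega_T$ belong to such a quadruple. With the signs $\epsilon=(1,1,-1,-1)$ we have $\sum_i\epsilon_iu_{\sigma_i}=0$. The functions $g_i=c(\sigma_i)/A_{\sigma_i'}$ are positive by \eqref{match} and depend only on $\gamma'$. Setting $p=\alpha'/\alpha$, we can write \eqref{match} as
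\begin{equation}\label{solve}
u_{\sigma_i}=\big((1-\delta)w_Tg_i\big)^{1/\alpha}u_{\sigma_i'}^{\,p}.
\end{equation}
Take any point in the dense open set where the four positive numbers $\ell_i=u_{\sigma_i'}-1$ are distinct. Multiply all $\tau'_e$ by $\zeta$, keeping the other coordinates fixed. By Lemma \ref{count} this does not change $\alpha$, so
\begin{equation}\label{four}
\sum_{i=1}^4\epsilon_i\,g_i^{1/\alpha}(1+\zeta\ell_i)^p=0
\end{equation}
for $\zeta$ near $1$, and hence for all $\zeta\geq0$. If $p\notin\{1,2\}$, the derivatives of orders $0,\dots,3$ at $\zeta=0$ contradict the non-vanishing of the Vandermonde determinant. By continuity, $p$ is constant and equal to $1$ or $2$.

Now vary $\alpha'$ alone. Exponential functions of $1/\alpha=p/\alpha'$ with distinct bases are linearly independent, so the part of \eqref{four} with any given value of $g_i$ vanishes. Such a part has at least three terms, since no two terms are proportional as functions of $\zeta$. Therefore all $g_i$ coincide, and $\ell_1+\ell_2=\ell_3+\ell_4$. If $p=2$ we also get $\ell_1^2+\ell_2^2=\ell_3^2+\ell_4^2$, whence $\{\ell_1,\ell_2\}=\{\ell_3,\ell_4\}$, which is false. So $p=1$, and \eqref{solve} shows that the four ratios $u_{\sigma_i}/u_{\sigma_i'}$ agree. Once $\alpha=\alpha'$ is known, the argument is symmetric in the two models.
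\end{proof}

These equalities lower the bound on $D$, and this in turn improves the bound on $P$.

\begin{lem}\label{dense}
We have $q^n-|P|<q^{n-1}$.
\end{lem}

\begin{proof}
By Lemma \ref{ratio}, $u_\sigma/u_{\tilde\sigma}\in K_0'$ for all $\sigma,\tilde\sigma\in\Omega_T$. Varying the label of one internal branch, we find that $(\mu_i-\mu_1)/(\mu_2-\mu_1)\in K_0'$. So $K_1=K_0'(\mu_2)$ contains $\alpha$ and all $\mu_i$, and $D\leq r+m+1$. Lemma \ref{count} and \eqref{moderate} now give $|P|>q^{n-1}$, that is, $|\Omega_T|>q^{2n-4}$.

An affine hyperplane of $K_1^{2n-3}$ contains at most $q^{2n-4}$ points of the grid $\{\mu_1,\dots,\mu_q\}^{2n-3}$. Thus, for fixed $\tilde\sigma\in\Omega_T$, the linear system
\[\sum_b(\mu_{\sigma(b)}-\mu_{\tilde\sigma(b)})\frac{\tau(b)}{u_{\tilde\sigma}}=\frac{u_\sigma}{u_{\tilde\sigma}}-1,\qquad\sigma\in\Omega_T,\]
has full rank, and all $\tau(b)/u_{\tilde\sigma}$ belong to $K_1$. So does $1/u_{\tilde\sigma}=1-\sum_b\mu_{\tilde\sigma(b)}\tau(b)/u_{\tilde\sigma}$. Hence $K_1$ contains all branch lengths and $D\leq m+1$. We conclude by Lemma \ref{count} and the second inequality in \eqref{moderate}.
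\end{proof}

\begin{rem}\label{lines}
For every branch $b$ of $T$, the set $\Omega_T$ contains a \emph{line} in direction $b$, that is, $q$ labellings that differ only at $b$. This is clear if $b$ is internal. If $b$ is pendant, it holds because $[q]^n$ is a disjoint union of $q^{n-1}$ lines in that direction.

For any two branches, $\Omega_T$ also contains a \emph{rectangle}: four labellings given by two choices at each of these branches and fixed labels elsewhere. If one of them is internal, this follows from the existence of lines. If both are pendant, some $q\times q$ plane in these directions has fewer than $q$ points outside $P$. One of its rows is then complete and another misses at most one point, which suffices as $q\geq3$.
\end{rem}

\begin{lem}\label{branches}
There are functions $\lambda>0$ and $\xi$ such that $\mu_i=\lambda\mu_i'+\xi$ for all $i\in[q]$. There is a bijection $T\mapsto T'$ from $\T$ to $\T'$, and for each $T$ a bijection $b\mapsto b'$ between the branches of $T$ and $T'$, such that:
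\begin{itemize}
\item[(i)] if $b$ is pendant at $a\in X$, so is $b'$;
\item[(ii)] $\lambda\tau(b)=\eta_T\tau'(b')$;
\item[(iii)] if $\sigma\in\Omega_T$, then $\sigma'$ has support $T'$ and $\sigma'(b')=\sigma(b)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $T$ and put $\partial^b_{ij}=(\mu_i-\mu_j)\tau(b)/\eta_T$. This function equals $u_{\sigma'}-u_{\tilde\sigma'}$ whenever $\sigma,\tilde\sigma\in\Omega_T$ have labels $i,j$ at $b$ and agree elsewhere. Since lines exist, $\partial^b_{ij}$ is a linear form in the variables $\tau'_e$ over the field $\RR(\mu')$.

Let $b$ be pendant at $a$, let $\tilde b$ be internal, and take a rectangle with labels $1,2$ in both directions. If $k_{11},k_{12},k_{21},k_{22}$ are the labels of an edge $e$ of $G'$ under the four matched labellings, then $\mu'_{k_{11}}+\mu'_{k_{22}}=\mu'_{k_{12}}+\mu'_{k_{21}}$. As $\mu'_0=0$ and $\mu_1',\dots,\mu_q'$ are linearly independent over $\RR$, the label $k_{11}$ equals $k_{12}$ or $k_{21}$. Hence the non-zero forms $\partial^b_{12}$ and $\partial^{\tilde b}_{12}$ have no variable in common. From
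\[\partial^b_{ij}\,\partial^{\tilde b}_{12}=\partial^b_{12}\,\partial^{\tilde b}_{ij}\]
and unique factorization, $\partial^b_{ij}$ is an $\RR(\mu')$-multiple of $\partial^b_{12}$. The coefficients in $\partial^b_{ij}$ of the edges incident to $a$ add up to $\mu'_i-\mu'_j$, because matches preserve patterns. Therefore
\[\frac{\mu_i-\mu_j}{\mu_1-\mu_2}=\frac{\mu'_i-\mu'_j}{\mu'_1-\mu'_2},\]
which gives $\lambda$ and $\xi$.

Now let $b$ be any branch. We have $\partial^b_{ij}=(\mu_i'-\mu_j')L_b$, where $L_b=\lambda\tau(b)/\eta_T$ is a linear form $\sum_e\beta_e\tau_e'$ over $\RR(\mu')$. Take a line $\sigma_1,\dots,\sigma_q$ in direction $b$, with $\sigma_i(b)=i$, and put $k_i=\sigma_i'(e)$. Then
\[\beta_e(\mu_i'-\mu_j')=\mu'_{k_i}-\mu'_{k_j}\qquad\text{for all }i,j\in[q].\]
Since $\mu_1'-\mu_2'$ and $\mu_1'-\mu_3'$ are coprime polynomials of degree one, $\beta_e$ is a real number. If $\beta_e=0$, all $k_i$ agree. Otherwise $\{k_i,k_j\}=\{i,j\}$ for all $i\neq j$, and $q\geq3$ forces $k_i=i$ and $\beta_e=1$. So $L_b=\tau'(E_b)$, where $E_b$ is the set of edges on which $\sigma_1'$ and $\sigma_2'$ differ.

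For arbitrary $\sigma,\tilde\sigma\in\Omega_T$ we have $u_{\sigma'}-u_{\tilde\sigma'}=\sum_b(\mu'_{\sigma(b)}-\mu'_{\tilde\sigma(b)})L_b$. The coefficient of $\tau_e'$ gives
\begin{equation}\label{edge}
\mu'_{\sigma'(e)}-\mu'_{\tilde\sigma'(e)}=\sum_{b\,:\,e\in E_b}\big(\mu'_{\sigma(b)}-\mu'_{\tilde\sigma(b)}\big).
\end{equation}
On the right, the coefficients of $\mu_1',\dots,\mu_q'$ add up to zero. Hence $\sigma'(e)=0$ if and only if $\tilde\sigma'(e)=0$, and all $\sigma'$ have the same support $T'$. This is a forest with $2n-3j$ branches, where $j$ is its number of components. Each $E_b$ is a union of these branches, and the $2n-3$ functions $L_b$ are linearly independent over $\RR$. So $j=1$ and $T'\in\T'$.

The same argument applies to $T'$ with the models exchanged, and it leads back to $T$, with $\lambda^{-1}$ and $\eta_T^{-1}$ in place of $\lambda$ and $\eta_T$. Thus $T\mapsto T'$ is a bijection. Moreover, the matrix expressing the $\lambda\tau(b)/\eta_T$ in terms of the branch lengths of $T'$ has entries in $\{0,1\}$, and so has its inverse. It is therefore a permutation matrix, and each $E_b$ is a single branch $b'$. This proves (ii), and (i) follows from the description of $E_b$. For (iii), use \eqref{edge} with $\tilde\sigma$ on the chosen line in direction $b$.
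\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $\sigma\in\Omega_T$, equation \eqref{match} now reads
\begin{equation}\label{weights}
w_T\,c(\sigma)=\eta_T^{\alpha}\,w'_{T'}\,c(\sigma').
\end{equation}
Take two branches $b,\tilde b$ of $T$ and a rectangle $(\sigma_{ij})_{i,j=1,2}$ in these directions. The quotient
\[\frac{c(\sigma_{11})c(\sigma_{22})}{c(\sigma_{12})c(\sigma_{21})}\]
equals $1$ if the branches do not meet. If they meet, it differs from $1$ by the condition on minors in the definition of regularity. By \eqref{weights} and Lemma \ref{branches}(iii), it coincides with the corresponding quotient for $b',\tilde b'$. So $b\mapsto b'$ preserves adjacency. Trivalent vertices are the triples of pairwise adjacent branches, so this bijection comes from a homeomorphism $T\to T'$ fixing $X$. In particular $c(\sigma)=c(\sigma')$ and $w_T=\eta_T^\alpha w'_{T'}$.

On the other hand, Lemma \ref{branches} gives
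\[\eta_Tu_{\sigma'}=u_\sigma=1+\xi\tau(T)+\eta_T(u_{\sigma'}-1),\]
so $\eta_T=1+\xi\tau(T)$. At a point where $\xi\neq0$, the numbers $\eta_T$ would be all larger than $1$ or all smaller than $1$, which contradicts $\sum w_T=\sum w'_{T'}=1$. Hence $\xi=0$ and $\eta_T=1$, and $\mu_1=\mu_1'=1$ gives $\lambda=1$. We conclude that $Q=Q'$, $w_T=w'_{T'}$ and $t(b)=t'(b')$. Together with Lemma \ref{ratio}, this proves that $\theta\sim\theta'$.
\end{proof}

\section{Identifiability}

To pass from the local statement to a global one, we use sets definable in the o-minimal structure $\RR_{\mathrm{an},\exp}$. The maps $\Phi$, $\Psi$ and the relation $\sim$ are definable in it. We recall the facts that we need.

\begin{thm}[{\cite{DM}, \cite[Chapter 4]{vdD}}]\label{omin}
Every definable set is a finite union of connected definable analytic submanifolds. Definable maps do not increase dimension, and definable injections preserve it. If $Y\neq\emptyset$ is definable, then $\dim(\overline Y\setminus Y)<\dim Y$.
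\end{thm}

In particular, a definable subset of $\Theta$ is null if and only if it has empty interior. The main result of the paper is the following.

\begin{thm}\label{main}
Let $\M$ be a moderate model and let $\M'$ be any model.
\begin{itemize}
\item[(i)] There are definable null sets $Z\subset\Theta$ and $Z'\subset\Theta'$ such that, for $\theta\notin Z$ and $\theta'\notin Z'$,
\[\Phi(\theta)=\Phi'(\theta')\iff\theta\sim\theta'.\]
\item[(ii)] If $\dim\M'\leq\dim\M$, one can take $Z'=\emptyset$.
\end{itemize}
\end{thm}

\begin{rem}
Part (ii) applies to $\M'=\M$. By Example \ref{network}, the Theorem in the introduction is the case $\M=\M_N$, $\M'=\M_{N'}$. There are countably many networks, so a single null set for each network serves for all comparisons at once.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The set of pairs $(\theta,\theta')$ with $\Phi(\theta)=\Phi'(\theta')$ and $\theta\not\sim\theta'$ is definable. Write it as a finite union of connected definable analytic manifolds $C$. If each of the projections $C\to\Theta$ and $C\to\Theta'$ were a submersion somewhere, then by analyticity both would be submersions on a dense open subset. This contradicts Proposition \ref{key}. So one of them is nowhere a submersion, and its image is null by Sard's theorem. Put this image into $Z$ or $Z'$, as appropriate.

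(ii) Start with any definable null sets $Z,Z'$ as in (i). By (i) for the pair $(\M,\M)$, we can enlarge $Z$ so that $\Phi$ and $\Psi$ have the same fibres on $\Theta\setminus Z$. Since $\Theta'\setminus Z'$ is dense in $\Theta'$, Theorem \ref{omin} shows that
\[Y=\Psi'(\Theta')\setminus\Psi'(\Theta'\setminus Z')\]
has dimension less than $\dim\M'$. Let $B$ be the set of $\theta\notin Z$ such that $\Phi(\theta)=\Phi'(\theta')$ for some $\theta'$ with $\Psi'(\theta')\in Y$. As $\Phi'$ factors definably through $\Psi'$,
\[\dim\Psi(B)=\dim\Phi(B)\leq\dim Y<\dim\M.\]
So $B$ has empty interior, and we add it to $Z$. If now $\theta\notin Z$ and $\Phi(\theta)=\Phi'(\theta')$, then $\theta'$ is equivalent to a point outside $Z'$, and (i) gives $\theta\sim\theta'$.
\end{proof}

We now turn to the recovery of the network itself. The \emph{semi-directed network} $N^-$ is obtained from $N$ by suppressing the root and forgetting the direction of all edges that do not enter a reticulation. By reversibility, the position of the root plays no role in the model.

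\begin{defn}
A network $N$ is \emph{strongly tree-child} if every non-leaf vertex has a child that is not a reticulation, and no vertex of $N^-$ is the tail of two directed edges. The \emph{nodes} of $N^-$ are its vertices other than reticulations. A \emph{link} is either an undirected edge between two nodes, or a directed edge followed by the edge that leaves its reticulation.
\end{defn}

This class contains networks of every level, and all level-1 semi-directed networks without loops or parallel edges. There are $2n-3+2h$ links, and their lengths are linearly independent functions of $t$.

\begin{lem}\label{combinatorial}
A strongly tree-child network has $h\leq n-2$ reticulations. Let $N,N'$ be strongly tree-child and let $\theta\sim\theta'$. Assume that, in each network, distinct sets of edges have distinct total lengths. Then there is an isomorphism $N^-\to N'^-$ that fixes $X$ and preserves link lengths and inheritance probabilities.
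\end{lem}

\begin{proof}
Deleting the directed edges of $N^-$ leaves a forest with $h+1$ components. One of them has no reticulation. Each of the others has exactly one, which lies at its top and has degree one in the forest. Interior nodes keep at least two edges, so all other ends of the components are taxa. Hence $n\geq h+2$. Also, every interior node $v$ is joined to some taxon $a(v)$ by a path of undirected edges.

The displayed trees are the $2^h$ spanning trees of $N^-$ obtained by deleting one edge into each reticulation. Their total lengths are distinct. So $\theta\sim\theta'$ gives a bijection $T\mapsto T'$ that preserves probabilities, and isometries $\varphi_T:T\to T'$ that fix $X$.

We claim that, for every interior node $v$, the point $\varphi_T(v)$ is a node that does not depend on $T$. If $v$ has degree three in $T$, then $\varphi_T(v)$ is a node. It is the end of a path from $a(v)$ whose length does not depend on $T$, and this length determines the path. If $v$ has degree two in $T$, it is the tail of a deleted edge into a reticulation $z$. Let $S$ be the tree obtained by changing the choice at $z$, so that $v$ has degree three in $S$. Extend the path from $a(v)$ to $v$ along undirected edges until it reaches an end of its component. If this end is a reticulation, it differs from $z$ by acyclicity; in that case continue along its incoming edge in $T$ to a node $\tilde v$, and from there to $a(\tilde v)$. We obtain a path between two taxa that passes through $v$ and lies in both $T$ and $S$. Its images under $\varphi_T$ and $\varphi_S$ have the same length, so they coincide, and $\varphi_T(v)=\varphi_S(v)$. This proves the claim.

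By symmetry we get a bijection between the nodes of the two networks. Links are the paths between consecutive nodes of displayed trees, so they also correspond, together with their lengths and the sets of trees containing them. The links contained in all trees are the undirected edges between nodes. The others come in pairs with complementary sets of trees, one pair for each reticulation. The common end of a pair is the child of the reticulation, and the other two ends are its parents. This determines the semi-directed network. Finally, an inheritance probability is the total probability of the trees that contain the corresponding link.
\end{proof}

\begin{cor}\label{stc}
Let $N,N'$ be strongly tree-child networks on $n\geq4$ taxa, with $h\geq h'$ reticulations. For almost every $\theta$ and for every $\theta'$, the equality $\Phi(\theta)=\Phi'(\theta')$ implies that $N^-\cong N'^-$, with the same $Q$, $\alpha$, $\delta$, link lengths and inheritance probabilities.
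\end{cor}

\begin{proof}
We have $4n+6h-2\leq10n-14<3^{n-1}$, so $\M_N$ is moderate. By Lemma \ref{combinatorial} for the pair $(N,N)$, the class of a generic $\theta$ determines its link lengths and inheritance probabilities up to finitely many choices. So \eqref{dimN} is an equality, and $\dim\M_{N'}\leq\dim\M_N$. Follow the proof of Theorem \ref{main}(ii), having first added to $Z$ and $Z'$ the parameters for which two sets of edges have the same length. It shows that $\theta$ and $\theta'$ are equivalent to some $\theta''\notin Z'$, and Lemma \ref{combinatorial} gives $N^-\cong N'^-$.

It remains to compare $\theta$ with $\theta'$ itself. The displayed trees of $N$ have $2^h$ distinct lengths, so they are in bijection with those of $N'$. We may assume that the link lengths of $\theta$ are linearly independent over $\QQ$. The equality in \eqref{dimN} gives $r=2n-3+2h$, so the branch lengths of $\theta$, and hence those of $\theta'$, span a $\QQ$-vector space of this dimension. Thus the link lengths of $\theta'$ are also linearly independent over $\QQ$. Without changing them, we can shift a small generic amount of length across each reticulation and across the root of $N'$. This makes all edge lengths independent over $\QQ$, and Lemma \ref{combinatorial} applies.
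\end{proof}

In the terminology of \cite[Definition 2.6]{CFGHS}, the semi-directed network is weakly generically identifiable among all strongly tree-child networks. It is generically identifiable among those with a given number of reticulations. For almost all parameters, the true network is the only one in the class that fits the distribution with the least possible number of reticulations.

The bound \eqref{kernel} for right terms uses that $\theta'$ is generic, and we do not know how to avoid this.

\begin{quest}\label{question}
Does Theorem \ref{main}(ii) remain true when $\M'$ is a moderate model with $\dim\M'>\dim\M$?
\end{quest}

\section{Examples}

\subsection{Nucleotide data}
For $\kappa=4$, the Theorem in the introduction covers all binary networks within the following bounds.
\begin{center}
\begin{tabular}{l||c|c|c|c|c}
taxa & 4 & 5 & 6 & 7 & 10\\ \hline
reticulations, at most & 2 & 10 & 36 & 117 & 3274
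\end{tabular}
\end{center}

\subsection{Triangles}
Suppose that $N^-$ has a single cycle, of length three. Its two displayed trees have the same topology. For generic edge lengths, the distance between two taxa differs in these trees exactly when the edge below the reticulation separates them. This is how Corollary \ref{stc} locates the reticulation within the triangle. For the equivariant models in \cite[Theorem 1.2]{CFGHS} this position is left undetermined; see \cite{Cur} for inequalities that give partial information under the Jukes--Cantor model.

\subsection{Chains of parallel edges}
Take a tree and insert $h$ consecutive pairs of parallel edges in one pendant edge. The length of that pendant branch becomes a random variable. Its law determines, up to finitely many choices, the $h$ differences of lengths within the pairs. Hence $\dim\M_N\geq h$. Site pattern distributions form a set of dimension $\kappa^n-1$, so the conclusion of Theorem \ref{main} fails for $h\geq\kappa^n$.

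Suppose instead that the rate takes only $k$ positive values. The chain then influences the distribution only through the $kq$ non-trivial eigenvalues of its mean transition matrices at these rates. If $h>kq$, the law of the branch length is not identifiable, whatever the number of taxa. The continuity of the rate distribution is therefore essential for a result on arbitrary networks.

\subsection{Mixtures of trees}
Let $G$ be the union of $k$ binary trees glued along their leaves, with free mixing weights and a free proportion of invariable sites. The topologies are arbitrary and may be repeated. Here $r=k(2n-3)$ and $m=k$, so the model is moderate if
\[4k(n-1)+2<(\kappa-1)^{n-1}.\]
Its dimension depends only on $k$ and increases with it. By Theorem \ref{main}(ii), a generic such mixture determines its trees, branch lengths, weights, rate matrix and rate distribution among all mixtures of at most $k$ binary trees. For $\kappa=4$ this covers $2$ trees on four taxa and $546$ trees on ten. The results of \cite{RS,KS} on large mixtures allow unrelated transition matrices in each class, but they require shared splits and do not include continuous rates.

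\end{document}
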